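\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}

\title[Spectra of Banach fields]
{Banach fields realize every metrizable continuum,\\
but uniform Banach fields are valued}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46S10; Secondary 12J05, 12J25, 13F30, 14G22}
\keywords{Banach field, Berkovich spectrum, uniform Banach ring}

\begin{document}

\begin{abstract}
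Kedlaya asked whether the uniform completion of a nonarchimedean Banach field
can fail to be a valued field, and whether a uniform Banach field must be
valued. He settled the second question over densely valued base fields and for
perfectoid rings. We answer both questions in general. If the base field has
countable residue field and value group, every metrizable continuum is the
Berkovich spectrum of a Banach field. Over every other base field the spectrum
is a point. In contrast, every nondiscrete uniform Banach field is topologized
by a multiplicative norm.
\end{abstract}

\maketitle

\section{Introduction}

All rings below are commutative and unital, and all norms are ultrametric and
submultiplicative. We use the terminology of Kedlaya \cite{Ked}. A
\emph{Banach field} is a complete normed ring that is algebraically a field.
It is a \emph{nonarchimedean field} if it is not discrete and its topology
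comes from a multiplicative norm. A Banach ring $A$ is \emph{uniform} if its
subring $A^\circ$ of power-bounded elements is bounded. The \emph{spectrum}
$\cM(A)$ is the space of nonzero multiplicative seminorms bounded by the norm,
with the topology of pointwise convergence. The \emph{uniform completion}
$A^u$ is the separated completion for the seminorm $\lim_m\|f^m\|^{1/m}$, and
$\cM(A^u)=\cM(A)$.

When $A$ is a Banach algebra over a nonarchimedean field $F$, we arrange that
$\|1\|=1$ and $\|af\|=|a|\,\|f\|$ for $a\in F$ \cite[Lemma~2.9]{Ked}. Every
point of $\cM(A)$ is then ultrametric and restricts to $|\cdot|$ on $F$. A
\emph{continuum} is a nonempty compact connected Hausdorff space.

\subsection{Why Banach fields arise}

A maximal ideal of a Banach ring is closed, so its residue field is a Banach
field. For complex Banach algebras, the Gelfand--Mazur theorem identifies all
such residue fields. Its natural nonarchimedean counterpart would say that
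they are valued fields. This is false: see \cite[\S8.3]{FGK} and
\cite[Example~2.15]{Ked}. The latter example is not uniform, however, and it
becomes a valued field after uniform completion.

We use three standard facts about a nonzero Banach algebra $A$ over $F$.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item The space $\cM(A)$ is nonempty, compact and Hausdorff. An element
$f\in A$ is a unit if and only if $\alpha(f)\ne0$ for all $\alpha\in\cM(A)$
\cite[Theorem~1.2.1 and Corollary~1.2.4]{Ber}.
\item The ring $A^u$ is a nonarchimedean field if and only if $\cM(A)$ is a
point \cite[Lemma~2.4 and Remarks~2.10, 2.11]{Ked}.
\item If $A$ is a field, then $\cM(A)$ is connected \cite[Remark~2.3]{Ked}.
\end{enumerate}

\subsection{The two questions}

Kedlaya posed two questions about what survives of the Gelfand--Mazur theorem.
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item Can the uniform completion of a Banach field fail to be a nonarchimedean
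field \cite[Question~2.18]{Ked}?
\item Must a uniform Banach field be a nonarchimedean field
\cite[Question~3.1]{Ked}?
\end{enumerate}
He left (Q1) untreated, recording a conjecture of Escassut that the answer is
negative over a nonarchimedean base field. He answered (Q2) positively over a
base field with dense value group \cite[Theorem~3.7]{Ked}, and for perfectoid
rings. The general case, including Banach fields over $\mathbb Q_p$ and
$\mathbb F_p((t))$, was left open.

Escassut's work over algebraically closed base fields \cite{Es78,Es03} bears
on (Q1). As we recall it, it proves that a maximal ideal is the kernel of only
one point of the spectrum when the residue field or the value group is
uncountable. It also contains Krasner algebras in which this uniqueness fails.
We were unable to consult these examples. The quotient by such a maximal ideal
would already answer (Q1), so we claim no priority for the mere existence of a
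spectrum with two points. We know of no earlier result prescribing the
spectrum. Table~\ref{tab:status} summarizes the situation.

\begin{table}[t]
\centering
\caption{Gelfand--Mazur questions for nondiscrete Banach fields.}
\label{tab:status}
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.40\textwidth}p{0.55\textwidth}@{}}
\toprule
Question & Answer\\
\midrule
Is every Banach field valued? & No \cite{FGK,Ked}.\\
Over which base fields can the spectrum have more than one point?
 & See \cite{Es78,Es03} for algebraically closed fields.
 \textbf{Theorem~\ref{thm:main} treats all base fields.}\\
Which metrizable spaces occur as spectra?
 & They must be continua, by (S1) and (S3).
 \textbf{All of these occur, by Theorem~\ref{thm:main}.}\\
Is every uniform Banach field valued?
 & Yes over densely valued fields and for perfectoid rings \cite{Ked}.
 \textbf{Yes in general, by Theorem~\ref{thm:uniform}.}\\
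\bottomrule
\end{tabular}
\end{table}

We prove two theorems.

\begin{theorem}\label{thm:main}
For a nonarchimedean field $F$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The residue field and the value group of $F$ are both countable.
\item Every metrizable continuum is homeomorphic to $\cM(A)$ for some Banach
field $A$ over $F$.
\item There is a Banach field $A$ over $F$ such that $A^u$ is not a
nonarchimedean field.
\end{enumerate}
\end{theorem}

Condition (a) holds for $\mathbb Q_p$, $\mathbb C_p$ and $\mathbb F_p((t))$,
and fails for $\mathbb C((t))$.

\begin{theorem}\label{thm:uniform}
Every nondiscrete uniform Banach field is a nonarchimedean field.
\end{theorem}

The construction behind Theorem~\ref{thm:main} adapts an idea of Tran, Toan,
Vo and Nguyen \cite{TTVN}, who used it to show that polynomial extension does
not preserve the strong finite type property. They enumerate a countable
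rational function field and give it an exhaustive multiplicative filtration
$(V_n)$ that grows slowly, although high powers of a fixed element enter it
early. In a localization of $\bigoplus c^nV_n$, every nonzero element then
divides a power of $c$.

We take $c$ in the base field and filter the rational functions that are
bounded by $1$ on a given continuum of valuations. The early entry of powers
determines the spectrum. The slow growth, which we measure by oscillation on
the continuum instead of by dimension, makes nonzero elements invertible.
Theorem~\ref{thm:uniform} has an independent, elementary proof. It shows that
no construction of this kind can produce a uniform ring.

\subsection{Organization}

Sections~\ref{sec:ring} and~\ref{sec:field} construct the Banach fields.
Section~\ref{sec:uncountable} shows that countability is necessary, which
completes Theorem~\ref{thm:main}. Section~\ref{sec:uniform} proves
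Theorem~\ref{thm:uniform} and can be read on its own.
Section~\ref{sec:discussion} contains comparisons and consequences.

\section{The filtered ring attached to a continuum}\label{sec:ring}

Let $F$ be a nonarchimedean field with countable residue field and value
group, and let $\cO$ be its valuation ring. Fix $c\in F$ with $0<|c|<1$, and
define $v$ on $F$ by $|a|=|c|^{v(a)}$. Choose a countable subfield
$F_0\subseteq F$ that contains $c$ and has the same residue field and value
group as $F$. Then
\begin{equation}\label{eq:immediate}
 \text{for each }a\in F^\times\text{ there is }b\in F_0
 \text{ with }|a-b|<|a|.
\end{equation}

Let $X$ be a metrizable continuum, embedded in $[0,1]^I$ for a nonempty
countable set $I$. Take indeterminates $T=(T_i)_{i\in I}$. Each $x\in[0,1]^I$
defines a Gauss valuation on $F(T)$ by
\[
 v_x\Bigl(\sum_\nu a_\nu T^\nu\Bigr)
 =\min_\nu\bigl(v(a_\nu)+\langle\nu,x\rangle\bigr),
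 \qquad |f|_x:=|c|^{v_x(f)}.
\]
For $f\in F(T)$ the function $x\mapsto|f|_x$ is continuous. Put
$\|f\|_X=\max_{x\in X}|f|_x$. The field $K=F_0(T)$ is countable, so we may
write
\[
 \{g\in K:\|g\|_X\le1\}=\{\xi_1,\xi_2,\ldots\}.
\]
Every element of $K$ is some $\xi_i$ times a power of $c$. Hence
\[
 D:=F[\xi_1,\xi_2,\ldots]=\{P/Q: P\in F[T],\ 0\ne Q\in F_0[T]\}.
\]

For each $j\ge1$, write $\xi_1,\ldots,\xi_j$ over a common denominator $Q_j$.
Choose a finite nonempty set $I_j\subseteq I$ and an integer $d_j\ge1$ such
that $Q_j$ and the $j$ numerators involve only the $T_i$ with $i\in I_j$ and
have total degree at most $d_j$. Cover $X$ by finitely many sets
$X_{j,1},\ldots,X_{j,q_j}$ such that
\begin{equation}\label{eq:cover}
 \max_{i\in I_j}|x_i-y_i|\le\frac1{4jd_j}
 \qquad\text{whenever }x,y\text{ lie in the same }X_{j,k}.
\end{equation}
Now define
\begin{equation}\label{eq:scales}
 N_1=1,\qquad N_{j+1}=3^{q_j+1}N_j.
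\end{equation}
Set $V_0=\cO$. For $N_j\le n<N_{j+1}$, let $V_n$ be the $\cO$-span of the
monomials in $\xi_1,\ldots,\xi_j$ of total degree at most $jn$.

\begin{proposition}\label{prop:V}
The modules $V_n$ satisfy:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $V_n\subseteq V_{n+1}$, $V_nV_m\subseteq V_{n+m}$, and
$\bigcup_nV_n=\cO[\xi_1,\xi_2,\ldots]$;
\item $\|h\|_X\le1$ for all $h\in V_n$;
\item $\xi_i^{jN_j}\in V_{N_j}$ whenever $j\ge i$;
\item if $N_j\le n<N_{j+1}$, $0\ne h\in V_n$, and $x,y$ lie in the same
$X_{j,k}$, then
\[
 |v_x(h)-v_y(h)|\le n/2.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The index $j$ attached to $n$ is nondecreasing and unbounded in $n$. This
gives the first and last assertions of (a). If $j$ is the index attached to
$n+m\ge1$, then $V_nV_m$ is spanned by monomials in $\xi_1,\ldots,\xi_j$ of
degree at most $jn+jm$, which gives the second. Parts (b) and (c) follow from
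the definitions.

For (d), write $h=P/Q_j^{jn}$. Both $P$ and $Q_j^{jn}$ are nonzero polynomials
of degree at most $jnd_j$ in the variables indexed by $I_j$. For any exponent
$\nu$ occurring in either one, \eqref{eq:cover} gives
$|\langle\nu,x-y\rangle|\le n/4$. The valuations of the numerator and of the
denominator therefore each change by at most $n/4$ between $x$ and $y$.
\end{proof}

By (a), the finite sums
\[
 R:=\sum_{n\ge0}c^nV_n
\]
form an $\cO$-subalgebra of $D$, and $R[1/c]=D$. Put
\[
 \|f\|:=\inf\{|a|:a\in F^\times,\ f\in aR\}\qquad(f\in D).
\]
This function is ultrametric, submultiplicative and $F$-homogeneous. By (b) it
satisfies $\|f\|\ge\|f\|_X$, so it is a norm and $\|1\|=1$. Moreover
$\|f\|<1$ implies $f\in R$, and $f\in R$ implies $\|f\|\le1$.

Let $B$ be the completion of $D$. For $x\in X$, the absolute value $|\cdot|_x$
extends to a point of $\cM(B)$. We keep the notation $|f|_x$ and
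$v_x(f)\in\mathbb R\cup\{\infty\}$ for $f\in B$. The function $x\mapsto|f|_x$
is continuous on $X$, being a uniform limit of continuous functions.

Elements of $B$ are infinite sums, and we need to know that they still respect
the filtration.

\begin{lemma}\label{lem:truncate}
Let $f\in B$ with $\|f\|<1$. For every $n\ge0$ there is $f_n\in V_n$ such that
$v_x(f-f_n)\ge n+1$ for all $x\in X$.
\end{lemma}

\begin{proof}
Choose $r\in D$ with $\|f-r\|\le|c|^{n+1}$. Then $\|r\|<1$, so $r$ is a finite
sum $\sum_ic^ih_i$ with $h_i\in V_i$. Let $f_n=\sum_{i\le n}c^ih_i\in V_n$.
Proposition~\ref{prop:V}(b) gives $\|r-f_n\|_X\le|c|^{n+1}$, and also
$|f-r|_x\le\|f-r\|\le|c|^{n+1}$.
\end{proof}

\begin{theorem}\label{thm:spectrum}
The map $x\mapsto|\cdot|_x$ is a homeomorphism from $X$ onto $\cM(B)$.
\end{theorem}

\begin{proof}
The map is continuous, and it is injective because $v_x(T_i)=x_i$. Since $X$
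is compact and $\cM(B)$ is Hausdorff, only surjectivity is at issue.

Let $\alpha\in\cM(B)$. For $j\ge i$, Proposition~\ref{prop:V}(c) gives
$c^{N_j}\xi_i^{jN_j}\in R$, so $\alpha(\xi_i)\le|c|^{-1/j}$. Letting
$j\to\infty$, we obtain
\begin{equation}\label{eq:bounded}
 g\in K,\quad\|g\|_X\le1\quad\Longrightarrow\quad\alpha(g)\le1.
\end{equation}
Apply this to $T_i$ and $c/T_i$. It follows that $\alpha(T_i)=|c|^{y_i}$ for a
point $y\in[0,1]^I$.

Let $0\ne P=\sum a_\nu T^\nu\in F_0[T]$. Each quotient $a_\nu T^\nu/P$
satisfies the hypothesis of \eqref{eq:bounded}, so
$\alpha(P)\ge\max_\nu\alpha(a_\nu T^\nu)=|P|_y$. The ultrametric inequality
gives the reverse bound. If instead $0\ne P\in F[T]$, apply
\eqref{eq:immediate} to its nonzero coefficients to obtain $P_0\in F_0[T]$
with
\[
 \alpha(P-P_0)\le|P-P_0|_y<|P|_y=|P_0|_y=\alpha(P_0).
\]
Again $\alpha(P)=|P|_y$. Thus $\alpha=|\cdot|_y$ on $D$.

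Suppose that $y\notin X$. By compactness there are a finite set
$I'\subseteq I$ and $\delta>0$ such that $\max_{i\in I'}|x_i-y_i|\ge\delta$
for all $x\in X$. Choose an integer $m\ge2/\delta$ and integers $b_i$ with
$|my_i-b_i|\le1/2$, and put
\[
 H=\sum_{i\in I'}\bigl(c^{-b_i}T_i^m+c^{b_i}T_i^{-m}\bigr)\in K^\times.
\]
The Laurent monomials in this sum are distinct. Hence
$v_z(H)=-\max_{i\in I'}|mz_i-b_i|$ for every $z\in[0,1]^I$. This value is at
most $-3/2$ on $X$ and at least $-1/2$ at $y$. So $g=(cH)^{-1}$ satisfies
$\|g\|_X\le1<|g|_y=\alpha(g)$, contrary to \eqref{eq:bounded}.

Therefore $y\in X$, and $\alpha=|\cdot|_y$ on $B$ by density.
\end{proof}

\section{A Banach field with spectrum \texorpdfstring{$X$}{X}}\label{sec:field}

So far we have used neither the connectedness of $X$ nor the length of the
ranges in \eqref{eq:scales}. Together they prevent a partial vanishing on $X$.

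\begin{lemma}\label{lem:no-zeros}
If $f\in B$ and $|f|_x=0$ for one $x\in X$, then $|f|_x=0$ for all $x\in X$.
\end{lemma}

\begin{proof}
After scaling we may assume $\|f\|<1$. The function $u(x)=v_x(f)$ is
continuous from $X$ to $[0,\infty]$ and takes the value $\infty$. Suppose that
it also takes a finite value, and choose $j$ with $N_j$ at least this value.
Since $X$ is connected, there are points $x^{(0)},\ldots,x^{(q_j)}\in X$ with
\[
 u(x^{(l)})=3^lN_j\qquad(0\le l\le q_j).
\]
Two of these $q_j+1$ points lie in the same set $X_{j,k}$. Call them $x$ and
$y$, ordered so that $s:=u(x)$ satisfies $u(y)\ge3s$.

Put $n=2s$. Then $N_j\le n<N_{j+1}$ by \eqref{eq:scales}. Take $f_n\in V_n$
from Lemma~\ref{lem:truncate}. Since $v_x(f)=s<n+1$, we have $v_x(f_n)=s$, and
in particular $f_n\ne0$. Proposition~\ref{prop:V}(d) gives
\[
 v_y(f_n)\le s+n/2=n.
\]
But $v_y(f-f_n)\ge n+1$, so $u(y)=v_y(f_n)\le2s$. This contradicts
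$u(y)\ge3s$.
\end{proof}

\begin{theorem}\label{thm:field}
Let $J=\{f\in B:|f|_x=0\text{ for all }x\in X\}$. Then $A=B/J$ is a Banach
field over $F$, and $\cM(A)$ is homeomorphic to $X$. If $F$ is separable as a
topological space, so is $A$.
\end{theorem}

\begin{proof}
The set $J$ is a proper closed ideal, so $A$ is a nonzero Banach $F$-algebra
under the quotient norm. Let $f\in B\setminus J$. By
Lemma~\ref{lem:no-zeros} and Theorem~\ref{thm:spectrum}, no point of $\cM(B)$
vanishes on $f$. Hence $f$ is a unit by (S1), and $A$ is a field.

Every point of $\cM(B)$ vanishes on $J$. It therefore descends to $A$ and is
bounded there by the quotient norm. Thus $\cM(A)\cong\cM(B)\cong X$. The last
assertion holds because the dense subspace $D$ has countable dimension over
$F$.
\end{proof}

This proves (a)$\Rightarrow$(b) in Theorem~\ref{thm:main}. Taking $X=[0,1]$
and using (S2) gives (b)$\Rightarrow$(c).

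\section{Uncountable residue field or value group}\label{sec:uncountable}

In this section the residue field or the value group of $F$ is uncountable,
and $A$ is a Banach field over $F$. The method is that of Escassut's
$T$-filters, in the concrete form of \cite[Example~3.4 and Theorem~3.7]{Ked}.
We give the details because $A$ need not be uniform, and $F$ may be discretely
valued.

\begin{lemma}\label{lem:cutoff}
Let $f\in A$ have no positive power in $F$, and let $L\subset(0,\infty)$ be a
compact interval of positive length. There are $\rho\in L$ and $C\ge1$ such
that, for every $n\ge1$, some $e\in A$ satisfies
\begin{equation}\label{eq:cutoff}
 \|f^{-i}e\|\le C\rho^{-i},\qquad\|f^i(1-e)\|\le C\rho^i\qquad(0\le i\le n).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the residue field is uncountable. Choose $a\ge1$ and
$b\in F^\times$ with $|b|^{1/a}\in L$. Let $\Lambda$ consist of the elements
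$b\zeta$, where $\zeta$ runs through representatives of the nonzero residue
classes. Suppose instead that $|F^\times|$ is uncountable. It is then dense,
and countably many translates of $|F^\times|\cap L$ cover it, so
$|F^\times|\cap L$ is uncountable. In this case let $a=1$, and let $\Lambda$
contain one element of each absolute value in $|F^\times|\cap L$.

In both cases $\Lambda$ is uncountable, and
$|\lambda-\lambda'|=\max\{|\lambda|,|\lambda'|\}$ for distinct
$\lambda,\lambda'\in\Lambda$. Put $g=f^a$. Each $g-\lambda$ is invertible, so
there are $C_0$ and distinct $\lambda_1,\lambda_2,\ldots\in\Lambda$ with
$\|(g-\lambda_l)^{-1}\|\le C_0$. Passing to a subsequence, we may assume that
$|\lambda_l|\to r=\rho^a$ for some $\rho\in L$.

Given $n$, take $\theta>1$ with $\theta^{5n+1}\le2$. Choose $2n+1$ of the
$\lambda_l$ with $r/\theta\le|\lambda_l|\le r\theta$, and let $P\in F[Z]$ be
the monic polynomial with these roots. Write $P=P_-+P_+$, where $P_-$ consists
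of the terms of degree at most $n$. At every root $\lambda$ of $P$,
\[
 |P_\pm(\lambda)|\le(r\theta)^{2n+1},\qquad|P'(\lambda)|\ge(r/\theta)^{2n}.
\]
Let $H=Z^mP_-$ with $0\le m\le n$, or $H=Z^{m}P_+$ with $-n\le m\le-1$. Then
$H$ is a polynomial of degree at most $2n$, so
\[
 \frac{H(g)}{P(g)}=\sum_{P(\lambda)=0}\frac{H(\lambda)}{P'(\lambda)}\,
 (g-\lambda)^{-1},
 \qquad
 \left|\frac{H(\lambda)}{P'(\lambda)}\right|
 \le r^{m+1}\theta^{5n+1}\le2r^{m+1}.
\]
Set $e=P_+(g)/P(g)$ and $C_1=\max\{1,2rC_0\}$. We obtain
\[
 \|g^m(1-e)\|\le C_1r^m,\qquad\|g^{-m}e\|\le C_1r^{-m}\qquad(0\le m\le n),
\]
where the second bound for $m=0$ follows from the first. Finally, write
$i=am+t$ with $0\le t<a$. Then \eqref{eq:cutoff} holds with
$C=C_1\max_{|t|<a}\|f^t\|\rho^{-t}$, which does not depend on $n$.
\end{proof}

\begin{theorem}\label{thm:point}
The spectrum $\cM(A)$ is a single point.
\end{theorem}

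\begin{proof}
Otherwise there are $\alpha,\beta\in\cM(A)$ and $f\in A^\times$ with
$0<\alpha(f)<\beta(f)$. No positive power of $f$ lies in $F$. Apply
Lemma~\ref{lem:cutoff} to a decreasing sequence of disjoint compact intervals
inside $(\alpha(f),\beta(f))$. This gives numbers $\rho_1>\rho_2>\cdots$ in
that interval, with constants $C_1,C_2,\ldots$. Choose $n_1\le n_2\le\cdots$
so large that
\[
 C_1\cdots C_{j+1}\Bigl(\frac{\rho_{j+1}}{\rho_j}\Bigr)^{n_j}\le2^{-j},\qquad
 C_j\Bigl(\frac{\alpha(f)}{\rho_j}\Bigr)^{n_j}\le\frac12,\qquad
 C_j\Bigl(\frac{\rho_j}{\beta(f)}\Bigr)^{n_j}\le\frac12.
\]
Let $e_j$ satisfy \eqref{eq:cutoff} for $\rho_j$, $C_j$ and $n_j$. Then
$\|e_j\|\le C_j$, $\alpha(e_j)\le1/2$ and $\beta(1-e_j)\le1/2$. In particular
$\beta(e_j)=1$.

Put $y_0=1$ and $y_j=e_1\cdots e_j$. For $j\ge1$, the identity
\[
 y_j-y_{j+1}=y_{j-1}\cdot\bigl(f^{-n_j}e_j\bigr)\cdot
 \bigl(f^{n_j}(1-e_{j+1})\bigr)
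\]
gives $\|y_j-y_{j+1}\|\le2^{-j}$. The limit $y\in A$ has $\alpha(y)=0$ and
$\beta(y)=1$. So $y$ is a nonzero nonunit, which is impossible in a field.
\end{proof}

Together with (S2), this gives (c)$\Rightarrow$(a) and completes the proof of
Theorem~\ref{thm:main}.

\section{Uniform Banach fields}\label{sec:uniform}

No base field is assumed here. Let $A$ be a nonzero uniform Banach ring with a
topologically nilpotent unit $\varpi$. Every nondiscrete Banach field has such
a unit, namely any nonzero element of norm less than $1$.

We first recall the usual choice of norm. The subring $A^\circ$ is open and
bounded, so the sets $\varpi^nA^\circ$ form a basis of neighborhoods of zero.
The norm $|f|_0=\inf\{2^{-n}:n\in\mathbb Z,\ f\in\varpi^nA^\circ\}$ therefore
defines the topology. Its spectral seminorm $\|f\|=\lim_m|f^m|_0^{1/m}$ is
ultrametric and submultiplicative, and satisfies
\begin{equation}\label{eq:norm}
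 \|f^m\|=\|f\|^m\quad(m\ge1),\qquad
 \|\varpi^nf\|=2^{-n}\|f\|\quad(n\in\mathbb Z).
\end{equation}
If $\|f\|<1$, then a power of $f$ lies in $A^\circ$, and hence so does $f$.
Scaling by powers of $\varpi$ gives $\|f\|\le|f|_0\le2\|f\|$. Thus $\|\cdot\|$
is a complete norm defining the topology of $A$.

For a unit $f$, put $\mu(f)=\|f^{-1}\|^{-1}$. The next lemma halves $\mu(f)$
by a perturbation of size comparable to $\mu(f)$.

\begin{lemma}\label{lem:step}
For every $f\in A^\times$ there is $g\in A$ with $\|g-f\|\le32\mu(f)$ such
that either $g$ is not a unit or $\mu(g)\le\mu(f)/2$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(f)$, and choose $\lambda=\varpi^n$ with
$2\mu\le\|\lambda\|<4\mu$. If $f+\lambda$ is not a unit, or if
$\mu(f+\lambda)\le\mu/2$, take $g=f+\lambda$.

In the remaining case $\|(f+\lambda)^{-1}\|<2/\mu$. Take
\[
 g=\frac{f^2}{f+\lambda}=f-\lambda+\frac{\lambda^2}{f+\lambda}.
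\]
Then $\|g-f\|\le\max\{4\mu,\,16\mu^2\cdot2/\mu\}=32\mu$. The element $g$ is a
unit with $g^{-1}=f^{-1}+\lambda f^{-2}$. By \eqref{eq:norm},
\[
 \|\lambda f^{-2}\|=\|\lambda\|\,\mu^{-2}\ge2/\mu>\|f^{-1}\|.
\]
Hence $\|g^{-1}\|=\|\lambda f^{-2}\|\ge2/\mu$, as required.
\end{proof}

\begin{proposition}\label{prop:distance}
For every $f\in A^\times$ there is a nonunit $h\in A$ with
$\|h-f\|\le32\,\|f^{-1}\|^{-1}$.
\end{proposition}

\begin{proof}
Start from $f_0=f$ and apply Lemma~\ref{lem:step} repeatedly. As long as $f_n$
is a unit,
\[
 \mu(f_n)\le2^{-n}\mu(f),\qquad\|f_{n+1}-f_n\|\le32\cdot2^{-n}\mu(f).
\]
By the ultrametric inequality, every term lies within $32\mu(f)$ of $f$. If
some term is a nonunit, we are done. Otherwise the sequence converges to an
element $h$ with $\|h-f\|\le32\mu(f)$. Inversion is continuous on the units of
a Banach ring, and $\|f_n^{-1}\|\to\infty$. So $h$ is not a unit.
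\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
When $A$ is a field, the nonunit in Proposition~\ref{prop:distance} is zero.
Hence $\|f\|\,\|f^{-1}\|\le32$ for every $f\ne0$. Apply this to $f^m$, take
$m$-th roots using \eqref{eq:norm}, and let $m\to\infty$. We get
$\|f\|\,\|f^{-1}\|\le1$. For any $g\in A$ it follows that
\[
 \|f\|\,\|g\|\le\|f\|\,\|f^{-1}\|\,\|fg\|\le\|fg\|.
\]
So the norm is multiplicative.
\end{proof}

\section{Comparison with earlier results}\label{sec:discussion}

\paragraph*{Kedlaya's arguments.}
The substitution $f\mapsto f+\lambda$ in Lemma~\ref{lem:step} is the
approximation step of \cite[Lemma~3.6]{Ked}. When that step stalls, Kedlaya
forms an infinite product whose poles have many distinct, nearby absolute
values. This requires a dense value group. The substitution
$f\mapsto f^2/(f+\lambda)$ replaces that product and uses only the powers of
one element $\varpi$.

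\paragraph*{The interval.}
For densely valued $F$, \cite[Example~3.4]{Ked} shows that completing $F(T)$
for the supremum of an interval of Gauss norms does not give a field. For
$I=\{1\}$ and $X=[0,1]$, a completion of this form is exactly the ring $A^u$
arising from Theorem~\ref{thm:field}. Thus, when $F$ satisfies
Theorem~\ref{thm:main}(a), it contains a dense subfield that is complete for a
finer norm and has the same spectrum. The elements of this subfield are
constrained by their rate of rational approximation. In this respect
Lemma~\ref{lem:no-zeros} resembles the classical quasi-analyticity theorems of
Bernstein and Gonchar.

\paragraph*{Consequences.}

\begin{corollary}
Let $F$ be a nonarchimedean field with a countable dense subset. Up to
homeomorphism, the spectra of topologically separable Banach fields over $F$
are exactly the metrizable continua. Such a field is uniform only if its
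spectrum is a point.
\end{corollary}

\begin{proof}
The residue field and value group of $F$ are countable, so
Theorem~\ref{thm:field} realizes every metrizable continuum. Conversely,
evaluation on a countable dense subset of $A$ embeds $\cM(A)$ in
$\mathbb R^{\mathbb N}$, and $\cM(A)$ is a continuum by (S1) and (S3). The
last assertion follows from Theorem~\ref{thm:uniform} and (S2).
\end{proof}

Krull conjectured that a completely integrally closed one-dimensional local
domain is a valuation ring, and Nagata disproved this \cite{Nag}.
Theorem~\ref{thm:uniform} shows that the conjecture holds for complete rings.

\begin{corollary}
Let $S$ be a one-dimensional local domain that is $\varpi$-adically separated
and complete for some nonzero nonunit $\varpi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $S$ is integrally closed, its fraction field has a rank-one valuation
ring $W$ with $\fm_W\subseteq S\subseteq W$.
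\item If $S$ is completely integrally closed, then $S=W$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every nonzero element of $S$ divides a power of $\varpi$. Hence
$A=S[1/\varpi]$ is a field. It is a nondiscrete Banach field for the norm
$\inf\{2^{-n}:f\in\varpi^nS\}$, and $A^\circ$ is the complete integral closure
of $S$.

Assume that $S$ is integrally closed. A topologically nilpotent element has a
power in $S$, and therefore lies in $S$. In particular
$\varpi A^\circ\subseteq S$, so $A$ is uniform. By Theorem~\ref{thm:uniform},
$W=A^\circ$ is a rank-one valuation ring whose maximal ideal consists of the
topologically nilpotent elements. This proves (a). Under the hypothesis of (b)
we have $S=A^\circ$.
\end{proof}

\paragraph*{Scope.}
The construction enumerates a countable field of functions, so it produces
only metrizable spectra. We do not determine which nonmetrizable continua are
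spectra of Banach fields.

\end{document}
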